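\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Bup}{\textup{B}}
\newcommand{\Qup}{\textup{Q}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\vect}{\mathsf{Vec}}
\newcommand{\sVec}{\mathsf{sVec}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\iEnd}{\underline{\mathrm{End}}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

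\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Unital composition algebras in the higher Verlinde categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The unital composition algebras are classified in all the higher Verlinde categories $\Ver_{p^n}$, for every
prime $p$ and every $n\geq 1$. The proof rests on a form of the Hurwitz Theorem valid in any symmetric tensor
category: the antisymmetrizer of degree $9$ vanishes on a unital composition algebra.
\end{abstract}

\maketitle

Elduque and R\'andez-Ib\'a\~nez \cite{ER} have defined composition algebras in symmetric tensor categories of any
characteristic, and have classified the unital ones in $\Ver_4^+$. This category is the first new term in the tower
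of higher Verlinde categories in characteristic $2$.

Here the classification is carried out for the whole tower, and in every positive characteristic
(Theorem \ref{th:main}). As a consequence, the unital composition algebras in any finite symmetric tensor
category over an algebraically closed field of positive characteristic become known after applying a fiber functor.

\section{Introduction}

In characteristic $p>0$, the role played by vector superspaces in Deligne's Theorem is expected to be taken by the
union $\Ver_{p^\infty}$ of the chain
\[
\Ver_p\subset\Ver_{p^2}\subset\Ver_{p^3}\subset\cdots
\]
constructed in \cite{BE,BEO,Cou}. More precisely, \cite[Conjecture 1.4]{BEO} predicts that every symmetric tensor
category of moderate growth over an algebraically closed field fibers over $\Ver_{p^\infty}$. This is a theorem
for Frobenius exact categories \cite{CEO} and for finite ones \cite{CF,OAI}. Hence $\Ver_{p^\infty}$ is the category
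in which one wants a classification.

Unital composition algebras have been classified in $\vect$ (see \cite[Chapter 2]{ZSSS}), in $\sVec$ \cite{EO},
and in $\Ver_4^+$ \cite[Theorems 5.13 and 5.16]{ER}. To our knowledge the problem was open already for $\Ver_4$
and for $\Ver_p$, $p\geq 5$. In characteristic $\neq 2$, the tensor argument of Rost \cite{Rost} (see also
\cite{Street,Westbury}) shows that the categorical dimension is $1$, $2$, $4$ or $8$. In characteristic $p$ this is only
a congruence, and gives no bound on the size of the algebra.

\medskip

Let us describe the answer over an algebraically closed field $\FF$. The category $\Ver_{p^a}$ is generated by an
object $V_a$ that behaves like a symplectic plane. Let $V,W$ run over $\FF^2$ and the nonzero $V_a$'s. Besides
$\FF$ ($p\ne2$) and $\FF\times\FF$, the unital composition algebras in $\Ver_{p^\infty}$ are:
\begin{itemize}
\item the quaternion algebras $\iEnd(V)=V\otimes V^*$;
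\item their Cayley-Dickson doubles $\iEnd(V)\oplus\iHom(V,W)$;
\item if $p\geq 7$, the algebras $\one\oplus S^6V_a$;
\item if $p=2$, the Zorn vector matrix algebras built on $\frsl(V_a)$, $a\geq 3$.
\end{itemize}
Each of them is determined by its underlying object. For instance, there are exactly $(n+2)^2$ in $\Ver_{p^n}$ if
$p\geq 11$, and $n^2+2n-1$ in $\Ver_{2^n}$ if $n\geq 2$.

This list runs parallel to the subgroups of type $A_1$ and $A_1\tilde A_1$ of $G_2$ in Stewart's classification
\cite{Stewart}, including the two in characteristic $2$ that are not completely reducible. Producing algebras by pushing the octonions
into a Verlinde category is an idea used in \cite{DES}, and functors attached to a principal $\SL_2$ are
studied in \cite{Newton}. Our main task is to show that nothing else occurs.

\medskip

The paper is organized as follows. Section \ref{se:composition} proves that a unital composition algebra in any symmetric
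tensor category has alternating dimension at most $8$ (Theorem \ref{th:bound}). In characteristic $0$ this is to
be expected from the diagram calculus for $G_2$ \cite{Kuperberg}. Our proof uses triality, and includes
characteristic $2$. Section \ref{se:ver} collects what is needed on $\Ver_{p^\infty}$, and
Section \ref{se:examples} constructs the algebras above. The classification over an algebraically closed field is
obtained in Section \ref{se:class}. Finally, Section \ref{se:further} determines the forms over arbitrary
fields (Theorem \ref{th:forms}) and draws the consequences for other categories.

\section{Composition algebras in symmetric tensor categories}\label{se:composition}

Let $\cC$ be a symmetric tensor category over a field $\FF$, in the sense of \cite{EGNO}, with braiding $c$.
Write $\Gamma^2X=\ker(\id-c_{X,X})$. As in \cite[\S 3]{ER}, a \emph{unital composition algebra} is a unital algebra
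$U\ne0$ in $\cC$ with a multiplicative quadratic form $\Qup\colon\Gamma^2U\to\one$ whose polar form
$\Bup=\Qup\circ(\id+c_{U,U})$ is nondegenerate. Isomorphisms and embeddings are required to preserve $1$ and $\Qup$.

\subsection{Computing with points}
We write $x\in X$ for a \emph{point} of $X$, that is, a morphism $\one\to X\otimes R$, where $R$ is a commutative algebra
in the ind-completion of $\cC$. Points over $R$ form a module over the ordinary commutative ring $\Hom(\one,R)$.
The tautological points over $\Sym(X^*)$ show that a morphism defined on a tensor product of objects $X_i$ and
$\Gamma^2X_j$ vanishes if it vanishes on all tensor products of points $x_i$ and $x_j\otimes x_j$. A multilinear morphism is
\emph{alternating} if it vanishes whenever two adjacent arguments coincide. The morphisms $\one\to X$ will be called
\emph{invariants} of $X$. We will often use that the natural map
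\begin{equation}\label{eq:inj}
\Hom(X,X')\otimes\Hom(Y,Y')\longrightarrow\Hom(X\otimes Y,X'\otimes Y')
\end{equation}
is injective.

In this language multiplicativity reads $\Qup(xy)=\Qup(x)\Qup(y)$, and a point orthogonal to all points is zero.
Hence the classical computations (\cite[Chapter 2]{ZSSS}) apply unchanged. Put $\tau(x)=\Bup(x,1)$,
$\bar x=\tau(x)1-x$ and $E=\ker\tau$. Then $\Qup(1)=1$, $\overline{xy}=\bar y\bar x$, $U$ is alternative, and
\begin{gather}
\Bup(xy,zw)+\Bup(xw,zy)=\Bup(x,z)\Bup(y,w),\label{eq:lin}\\
\Bup(xy,z)=\Bup(y,\bar xz)=\Bup(x,z\bar y),\qquad \bar x(xy)=\Qup(x)y=(yx)\bar x,\label{eq:adj}\\
\bar x(yz)+\bar y(xz)=\Bup(x,y)z=(zx)\bar y+(zy)\bar x,\label{eq:cliff}\\
xy+yx=\tau(x)y+\tau(y)x-\Bup(x,y)1.\label{eq:conic}
\end{gather}
Left multiplication by $x$ is denoted by $L_x$.

\subsection{The alternating dimension}
Let $\sfa_n=\sum_{\pi\in S_n}\operatorname{sgn}(\pi)\pi$. Following \cite[\S4]{CEO}, $\ad X$ is the supremum of the
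$n$ such that $\sfa_n$ is nonzero on $X^{\otimes n}$. It is additive on direct sums, and $\ad X^*=\ad X$. Passing to
the associated graded object gives
\[
\ad X\geq\ad X'+\ad(X/X')\qquad\text{for $X'\subseteq X$.}
\]
The partial trace of $\sfa_{n+1}$ is $(\dim X-n)\sfa_n$, so $\ad X=\dim X$ in $\FF$ whenever $\ad X$ is finite.

\begin{theorem}\label{th:bound}
Any unital composition algebra $U$ in a symmetric tensor category, over a field of any characteristic, satisfies
$\ad U\leq 8$.
\end{theorem}

\begin{proof}
Let $S=U^+\oplus U^-$ be the orthogonal sum of two copies of $U$, with projections $e_\pm$. For $x\in U$, let $\gamma_x$ be the
odd operator on $S$ given by $L_x\colon U^-\to U^+$ and $L_{\bar x}\colon U^+\to U^-$. Then $\gamma_x^2=\Qup(x)$, and
$\gamma_x$ is fixed by the adjoint involution $\sigma$ of $\iEnd(S)$. For homogeneous $T\in\iEnd(S)$ put
$D_yT=\gamma_yT-(-1)^{|T|}T\gamma_y$, and say that $T$ has \emph{order} $\leq k$ if $D_{y_0}\cdots D_{y_k}T=0$ for all
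points $y_i$. This condition defines a subobject of $\iEnd(S)$. The $D_y$ are superderivations with
$D_y\gamma_x=\Bup(x,y)$. So the order of a product is at most the sum of the orders, and
\begin{equation}\label{eq:det}
D_{y_n}\cdots D_{y_1}(\gamma_{x_1}\cdots\gamma_{x_n})=\pm\det\bigl(\Bup(x_i,y_j)\bigr).
\end{equation}
Thus it suffices to show that any product of nine $\gamma$'s has order $\leq 8$. (For contraction by commutators in
categorical Clifford algebras, compare \cite[\S3]{Etingof}.) Below, \emph{shorter terms} are linear combinations of products of
fewer $\gamma$'s.

\smallskip\noindent\textbf{1.} \emph{Triality.} For $a,b,x,y\in U$, \eqref{eq:adj} and \eqref{eq:cliff} give
\[
\bigl(b(\bar ax)\bigr)y=\Bup(a,xy)b-(b\bar y)(\bar xa),\qquad
x\bigl((y\bar b)a\bigr)=\Bup(b,xy)a-(b\bar y)(\bar xa).
\]
Let $\theta=\theta_{a,b}$ be the even operator acting as $z\mapsto\Bup(a,z)b-\Bup(b,z)a$ on $U^+$ and as
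$y\mapsto-(y\bar b)a$ on $U^-$. Put $x'=b(\bar ax)$ and $\beta=\Bup(a,b)$. Subtracting the two equations shows that
$[\theta,\gamma_x]=\gamma_{x'}$ on $U^-$. Since $\sigma\theta=-\theta-\beta e_-$, taking adjoints yields
\begin{equation}\label{eq:triality}
[\theta,\gamma_x]=\gamma_{x'}-\beta\gamma_xe_+\quad\text{on $S$.}
\end{equation}
Both $\theta$ and $\beta$ are bilinear in $a,b$, so they make sense, and satisfy the same relations, for any point of $U\otimes U$. Under the isomorphism
$U\otimes U\simeq\iEnd(U^+)$, $a\otimes b\mapsto\Bup(a,\cdot)b$, the restriction of $\theta$ to $U^+$ is $\id-\sigma$.
Hence, for any even $T$, we have $e_+(T-\sigma T)=e_+\theta$ for one of these operators $\theta$. Conjugation by
$\gamma_1$ interchanges $U^\pm$ and takes $\gamma_x$ to $\gamma_{\bar x}$. It therefore preserves orders, and the same
considerations apply to $U^-$.

\smallskip\noindent\textbf{2.} \emph{Characteristic $\neq2$.} By \eqref{eq:triality},
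$[\theta+\frac12\beta e_-,\gamma_x]=\gamma_{x'}-\frac12\beta\gamma_x$, so $\theta+\frac12\beta e_-$ has order $\leq2$.
With $\varepsilon=e_+-e_-$, it follows that for any even $T$
\[
T-\sigma T=\theta_1+\varepsilon\theta_2,\qquad\text{with $\theta_1,\theta_2$ even of order $\leq2$.}
\]
Put $W_yT=\gamma_yT+(-1)^{|T|}T\gamma_y$, so that $W_y(\varepsilon T)=-\varepsilon D_yT$. Then
$W_{y_1}W_{y_2}W_{y_3}(T-\sigma T)=W_{y_1}W_{y_2}W_{y_3}\theta_1$ has order $\leq5$. For
$T=\gamma_{x_1}\cdots\gamma_{x_6}$ this operator equals $16\gamma_{y_1}\gamma_{y_2}\gamma_{y_3}T$ plus shorter terms, and
we are done.

\smallskip\noindent\textbf{3.} \emph{Characteristic $2$.} Now $D_ye_+=\gamma_y$, so $e_+$ has order $\leq2$. By
\eqref{eq:triality}, $\theta$ has order $\leq4$. Hence $T+\sigma T$ has order $\leq6$ for any even $T$. If $T$ is a product
of nine $\gamma$'s, this shows that
\[
\gamma_{z'}\bigl(\gamma_zT+\sigma(\gamma_zT)\bigr)=\gamma_{z'}\gamma_z(T+\sigma T)+\gamma_{z'}D_z(\sigma T)
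\]
has order $\leq7$. Evaluate this bilinear expression in $z',z$ on the invariant $\kappa$ of $U\otimes U$ inverse to
$\Bup$. As $\kappa$ lies in $\Gamma^2U$, the first summand becomes $\Qup(\kappa)(T+\sigma T)$, which consists of shorter terms. The
second becomes $9T$ plus shorter terms. So $T$ has order $\leq8$.
\end{proof}

The bound is attained by the octonions.

\section{The higher Verlinde categories}\label{se:ver}

Until Section \ref{se:further}, $\FF$ is algebraically closed of characteristic $p>0$, and all objects lie in $\Ver_{p^\infty}$.
Let $\sfT_r$ be the indecomposable tilting $\SL_2$-module of highest weight $r$. We recall the following
facts from \cite[Theorem 1.3, \S\S3--4]{BEO} and \cite[\S2]{BE}. (Our $V_a$ is $X_{a-1}$ in \cite{BE}.)

\begin{enumerate}
\item[(V1)] There is a full symmetric monoidal functor $F_a$ from tilting modules to $\Ver_{p^a}$. It kills $\sfT_r$ for
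$r\geq p^a-1$, and is faithful on sums of modules $\sfT_r$ with $r<p^a-1$. Write $V_a=F_a(\sfT_1)$, and
$S^jV_a=F_a(\sfT_j)$ for $j\leq p-1$.
\item[(V2)] The simple objects of $\Ver_{p^n}$ are, without repetition, the products $L=\bigotimes_{a=1}^nS^{j_a}V_a$ with
$0\leq j_a\leq p-1$ and $j_1\neq p-1$. They are self-dual. Put $N(L)=\prod_a(j_a+1)$.
\item[(V3)] For odd $p$, $\Ver_{p^\infty}$ is $\ZZ_2$-graded, $L$ having the parity of $\sum j_a$. The bilinear form on an odd
simple object is skew-symmetric. The semisimple category $\Ver_p$ is a Serre subcategory. For $p=3$, $V_1$ is the odd line
of $\Ver_3=\sVec$.
\item[(V4)] Let $p=2$, so $V_1=0$. For $a\geq2$, $\Ver_{2^a}$ is $\ZZ_2$-graded by the parity of $j_a$, and its even part
$\Ver_{2^a}^+$ is a Serre subcategory of $\Ver_{2^\infty}$. The category $\Ver_{2^{a+1}}^+$ consists of the modules in $\Ver_{2^a}$ over
the local Hopf algebra $\bigwedge V_a=\one\oplus V_a\oplus\one$, and $V_{a+1}\otimes V_{a+1}$ is the regular module. The category
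$\Ver_4^+$ consists of the modules over $\FF[t]/(t^2)$, with braiding $u\otimes v\mapsto v\otimes u+t(v)\otimes t(u)$. Its
indecomposable objects are $\one$ and $P=V_2\otimes V_2$.
\item[(V5)] For $p=2$, the Frobenius twist $X^{(1)}=\Gamma^2X/(\id+c)(X\otimes X)$ is monoidal, and $V_{a+1}^{(1)}=V_a$. A short exact
sequence $X'\to X\to X''$ induces an exact sequence $X^{(1)}\to X''^{(1)}\to X'^{(1)}\to X^{(1)}$.
\end{enumerate}

Let $\cV$ be the set consisting of $\FF^2$ and the nonzero objects $V_a$, and let $\frsl(V)$ be the kernel of the trace on $\iEnd(V)$.
For $p=2$ and $a\geq2$, (V4) shows that $\iEnd(V_{a+1})$ is uniserial with composition factors $\one,V_a,\one$. Its radical
\[
Z_a=\frsl(V_{a+1})\simeq\Gamma^2V_{a+1}
\]
is a nonsplit extension $0\to\one\to Z_a\to V_a\to0$.

\begin{lemma}\label{le:ext}
Let $p=2$ and $a\geq2$.
\begin{enumerate}
\item $\Ext^1(V_a,\one)$ is spanned by $Z_a$, and $\Ext^1(L,\one)=0$ for any simple $L$ other than $\one$ and the $V_b$'s.
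\item $\Ext^1(V_a,V_{a+1})=\Ext^1(V_2,V_2)=\Ext^1(V_a,Z_a)=0$.
\item The morphisms $\Gamma^2Z_a\to\Gamma^2V_a$ and $\Gamma^2\iEnd(V_{a+1})\to\Gamma^2\bigl(\iEnd(V_{a+1})/\one\bigr)$ are epimorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $b$ be the largest index with $j_b\neq0$ in the simple object $L\neq\one$. An extension of $L$ by $\one$ is a
$\bigwedge V_b$-module, which splits in $\Ver_{2^b}$ because of the grading. So it is determined by the action $V_b\otimes L\to\one$.

(2) The first two groups are $\Ext^1(V_a\otimes V_{a+1},\one)$ and $\Ext^1(P,\one)$. They vanish by (1) and (V4). The third one embeds in
$\Ext^1(V_a,\iEnd(V_{a+1}))$. The regular module is self-dual, hence coinduced, so this last group is $\Ext^1(V_a,\one)$ computed in
$\Ver_{2^a}$, which is zero by the grading.

(3) It is enough that the Frobenius twists of the two quotient maps be epimorphisms. This follows from (V5), because
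$\Hom(V_{a-1},\one)=0$ and $\one\to\iEnd(V_a)$ is a monomorphism.
\end{proof}

Note that $\ad S^jV_a=j+1$ whenever $S^jV_a\neq0$. Indeed, this number is at most $\dim\sfT_j=j+1\leq p$, and is congruent to it
modulo $p$.

\begin{lemma}\label{le:generic}
Let $1\leq j\leq p-1$, $jm\leq p^a-1$ and $m\leq(j+1)\ad X$. If $jm=p^a-1$, assume also $m>\ad X$. Then
$\ad(X\otimes S^jV_a)\geq m$.
\end{lemma}

\begin{proof}
Let $\alpha=\sum\operatorname{sgn}(\pi)\,\pi\otimes\pi\in\End(X^{\otimes m})\otimes\End_{\SL_2}(\sfT_j^{\otimes m})$. This is $\sfa_m$ for
the sum of $j+1$ copies of $X$, so $\alpha\neq0$. By \eqref{eq:inj} we must show $(\id\otimes F_a)\alpha\neq0$, which follows from (V1) if
$jm<p^a-1$. If $jm=p^a-1$, the kernel of $F_a$ on $\End_{\SL_2}(\sfT_j^{\otimes m})$ is spanned by the projection $e$ onto the
simple summand $\sfT_{p^a-1}$. If $\alpha=f\otimes e$, evaluation on the highest weight vector shows that $f$ is the action of
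$\sfa_m$ on $X^{\otimes m}$. This is zero, a contradiction.
\end{proof}

\begin{proposition}\label{pr:ad}
Any simple object $L$ satisfies $\ad L\geq\min(8,N(L))$. For $p=2$, $\ad P\geq4$.
\end{proposition}

\begin{proof}
Write $L=X\otimes S^jV_a$, with $j\geq1$ and $X$ simple in $\Ver_{p^{a-1}}$. We may assume $X\neq\one$. By induction it is enough to
prove $\ad L\geq m$, where $m=\min(8,(j+1)\ad X)$. Lemma \ref{le:generic} gives this if $jm<p^a-1$. Otherwise $p^a\leq8p-7$. The case
$p^a=8$ does not occur, as then $X=V_2$ and $jm=4$. So $a=2$, $p\in\{3,5,7\}$ and $\ad X\leq p-1$. The lemma still applies if
$jm=p^2-1$. If $jm>p^2-1$, then $p\leq5$ and $j=p-1$. The lemma then gives $\ad L\geq p+1$, and $\dim L=0$ forces $\ad L\geq2p\geq m$.

For $P=V_2\otimes V_2$, the lemma gives $\ad P\geq3$, and $\dim P=0$.
\end{proof}

Together with (V3), (V4) and Lemma \ref{le:ext}, this determines the small objects.

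\begin{corollary}\label{co:small}
If $\ad W=1$, then $W\simeq\one$. If $\ad W=2$, then $W\in\cV$. If $\ad W=3$, then $W$ is $\one\oplus V$ with $V\in\cV$, or
$S^2V_a$ with $p$ odd, or $Z_a$ or $Z_a^*$ with $p=2$.
\end{corollary}

\section{Examples}\label{se:examples}

\subsection{Quaternion algebras and their doubles}
Call a \emph{plane} a nonzero object $V$ with a nondegenerate skew-symmetric form $\omega$ such that
\begin{equation}\label{eq:plucker}
\omega(x,y)z+\omega(y,z)x+\omega(z,x)y=0.
\end{equation}
This identity says that $\sfa_2=\kappa\circ\omega$, where $\kappa\colon\one\to V\otimes V$ is, up to sign, the inverse form. It also implies
$\sfa_3=0$. Hence $\ad V=2$, and $\omega$ is determined by $V$ up to a scalar. By Corollary \ref{co:small} and (V1), the planes are,
up to isomorphism, exactly the members of $\cV$.

Given planes $V,W$ and $u\in\iHom(V,W)$, let $u^\dagger\in\iHom(W,V)$ be the adjoint of $u$. Since $u\otimes u$ commutes with
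$\sfa_2$, there is a quadratic form $\det$ with $u^\dagger u=\det u$ and $uu^\dagger=\det u$. For $V=W$, \eqref{eq:plucker} gives
$u+u^\dagger=\tr u$. So $\det$ is multiplicative, $\det u^\dagger=\det u$, and the polar form of $\det$ is the nondegenerate form
$\tr(u^\dagger u')$. In particular $(\iEnd(V),\det)$ is a unital composition algebra.

Let $\cO(V,W)=\iEnd(V)\oplus\iHom(V,W)$, with
\[
(a,u)(b,v)=(ab+v^\dagger u,\ va+ub^\dagger),\qquad \Qup(a,u)=\det a-\det u.
\]
In the norm of this product the cross terms $\tr(b^\dagger a^\dagger v^\dagger u)$ and $\tr(a^\dagger v^\dagger ub^\dagger)$ cancel. So
$\cO(V,W)$ is a unital composition algebra.

\subsection{Zorn algebras in characteristic \texorpdfstring{$2$}{2}}
Let $p=2$, $a\geq3$ and $W=\frsl(V_a)$. Identify $W^*$ with $\iEnd(V_a)/\one$ through $\xi(x)=\tr(\xi x)$. On
$\cZ_a=\one\oplus W\oplus W^*\oplus\one$ define $\Qup(\alpha,x,\xi,\beta)=\alpha\beta+\xi(x)$, and let the product of
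$(\alpha,x,\xi,\beta)$ and $(\alpha',x',\xi',\beta')$ be
\[
\bigl(\alpha\alpha'+\xi'(x),\ \alpha x'+\beta'x+[\xi,\xi'],\ \alpha'\xi+\beta\xi'+xx',\ \beta\beta'+\xi(x')\bigr).
\]
The forms $\tr(xx'x'')$ on $W$ and $\tr([\xi,\xi']\xi'')$ on $\iEnd(V_a)$ are alternating. The second one remains so on $W^*$ by
Lemma \ref{le:ext}(3). Equation \eqref{eq:conic} in $\iEnd(V_a)$ gives $[x,\xi]=\tr(\xi)x+\xi(x)1$. Hence
$[xx',\xi]=\xi(x')x+\xi(x)x'$, and
\[
\tr([\xi,\xi']xx')=\xi(x)\xi'(x')+\xi(x')\xi'(x).
\]
Expanding the norm of a product with these facts shows that $\cZ_a$ is a unital composition algebra.

\subsection{The principal algebras}
For $p\geq7$, $\SL_2$ acts by automorphisms on the split octonions, which become the tilting module $\sfT_0\oplus\sfT_6$
(see \cite{Stewart}). In odd characteristic the composition property is equivalent to the multilinear identity \eqref{eq:lin}. So applying $F_a$
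gives a unital composition algebra $\cP_a=\one\oplus S^6V_a$.

\section{Unital composition algebras in \texorpdfstring{$\Ver_{p^\infty}$}{the higher Verlinde categories}}\label{se:class}

This section is devoted to the proof of the main result.

\begin{theorem}\label{th:main}
Over an algebraically closed field $\FF$ of characteristic $p>0$, any unital composition algebra in $\Ver_{p^\infty}$ is isomorphic
to exactly one of the following:
\begin{itemize}
\item $\FF$ if $p\neq2$, or $\FF\times\FF$.
\item $\iEnd(V)$ with $V\in\cV$, where $V\neq V_1$ if $p=3$.
\item $\cO(V,W)$ with $V,W\in\cV$, where $(V,W)\neq(V_1,V_1)$ if $p=3$.
\item $\cP_a$, if $p\geq7$ and $p^a\neq7$.
\item $\cZ_a$, if $p=2$ and $a\geq3$.
\end{itemize}
Their underlying objects are pairwise nonisomorphic. Such an algebra lies in $\Ver_{p^n}$ if and only if all the indices $a$ involved
are at most $n$.
\end{theorem}

The excluded cases are repetitions: $\iEnd(V_1)=\FF$ and $\cO(V_1,V_1)\simeq\FF\times\FF$ for $p=3$, and $\cP_1=\FF$ for $p=7$. The last
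two assertions follow by inspection from (V2), (V4) and the Krull-Schmidt Theorem. It remains to show that a given unital composition algebra $U$
is on the list.

\subsection{Consequences of the composition property}

\begin{proposition}\label{pr:peirce}
If $U$ contains $\FF\times\FF$, then $U$ is on the list.
\end{proposition}

\begin{proof}
The idempotents $e_1,e_2$ give the usual Peirce decomposition $U=\FF e_1\oplus\FF e_2\oplus W\oplus W'$, where $W=e_1Ue_2$ and
$W'=e_2Ue_1$ are totally isotropic and paired by $\Bup$. For $x,y,z\in W$ and $\xi,\eta,\zeta\in W'$ we have $xy\in W'$, $\xi\eta\in W$,
$x\xi=-\Bup(x,\xi)e_1$ and $\xi x=-\Bup(x,\xi)e_2$. So $U$ is determined by $W$ and the alternating forms
$\varphi=\Bup(xy,z)$ and $\psi=\Bup(\xi\eta,\zeta)$. By \eqref{eq:lin},
\begin{equation}\label{eq:minor}
\Bup(xy,\xi\eta)=\Bup(x,\xi)\Bup(y,\eta)-\Bup(x,\eta)\Bup(y,\xi),
\end{equation}
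whence $(xy)\zeta=\Bup(x,\zeta)y-\Bup(y,\zeta)x$. Now \eqref{eq:cliff}, applied to $xy,z,\zeta$, gives
\[
\varphi(x,y,z)\zeta=\Bup(x,\zeta)yz+\Bup(y,\zeta)zx+\Bup(z,\zeta)xy.
\]
Pairing with $\xi\eta$, we see that $\varphi\otimes\psi$ is the $3\times3$ determinant of the pairing. In other words, it is $\sfa_3$ on $W$.

Theorem \ref{th:bound} gives $\ad W\leq3$. If $\sfa_3=0$, then $\varphi=0$ or $\psi=0$, so $\sfa_2=0$ by \eqref{eq:minor}. Thus $W=0$ or
$W\simeq\one$, and $U$ is $\FF\times\FF$ or $\iEnd(\FF^2)$. If $\ad W=3$, then $W$ determines $(\varphi,\psi)$ up to
$(\lambda\varphi,\lambda^{-1}\psi)$, and $\lambda$ is absorbed by rescaling $W$. So $W$ determines $U$. Interchanging $e_1$ and $e_2$ replaces
$W$ by $W^*$. The possibilities $\one\oplus V$, $S^2V_a$ and $Z_a$ in Corollary \ref{co:small} are realized, respectively, by
$\cO(\FF^2,V)$, $\cO(V_a,V_a)$ and $\cZ_{a+1}$.
\end{proof}

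\begin{proposition}\label{pr:double}
If $U$ contains $A=\iEnd(V)$, where $V\in\cV$ is not invertible, then $U=A$ or $U\simeq\cO(V,W)$ with $W\in\cV$.
\end{proposition}

\begin{proof}
We have $U=A\oplus M$, with $M=A^\perp$ and $AM+MA\subseteq M$. For $a,b\in A$ and $m,m'\in M$, \eqref{eq:cliff} gives
\[
am=m\bar a,\quad b(am)=(ab)m,\quad m(am')=\bar a(mm'),\quad(am)m'=(mm')a.
\]
If $f(m,m')$ is the component of $mm'$ in $M$, then $f(am,m')=\bar af(m,m')=f(m,am')$. Computing $f(am,bm')$ in two ways shows that the
commutators of $A$ annihilate the image of $f$, which is a submodule. As $A$ is simple and not commutative, $f=0$.

Left multiplication makes $M$ a right $A$-module. By Morita equivalence, $M=\iHom(V,W)$ for some object $W$, with $am=m\circ a$. Also, by
\eqref{eq:adj}, $\Bup(m,m')=-\tr(m^\dagger\circ m')$, where adjoints refer to a unique nondegenerate skew-symmetric form $\omega_W$ on $W$.
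From $\Bup(mm',a)=-\Bup(m',ma)$ we get $mm'=m'^\dagger\circ m$. Then \eqref{eq:cliff}, for three points of $M$, reads
\[
m\circ m'^\dagger+m'\circ m^\dagger=\tr(m^\dagger\circ m')\,\id_W.
\]
For $m=\omega(v,\cdot)w$ and $m'=\omega(v',\cdot)w'$, this is $\omega(v,v')$ times the identity \eqref{eq:plucker} for $\omega_W$. Hence $W$ is zero
or a plane, and the multiplication is that of $\cO(V,W)$. The norm is determined by $x\bar x=\Qup(x)1$.
\end{proof}

\begin{lemma}\label{le:null}
\begin{enumerate}
\item Let $x\neq0$ be an invariant of $E$ with $\Qup(x)=0$, and let $Y=xU$. Then $Y=\ker L_x=Y^\perp$, $Y\simeq U/Y\simeq Y^*$,
$\ad Y\leq4$ and $\tau(Y)\neq0$.
\item Let $X\subseteq E$ be a subobject with $X^2=0$. Then $x(yz)=\Bup(x,z)y-\Bup(y,z)x$ for $x,y\in X$ and $z\in U$, and $\ad X\leq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:adj}, $Y\subseteq\ker L_x=Y^\perp$. If $xu=0$, then $\Bup(x,z)u=-x(zu)$ for all $z$, so $u\in Y$. The rest follows from
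Theorem \ref{th:bound} and $\tau(xu)=-\Bup(x,u)$.

(2) Equation \eqref{eq:cliff} gives $x(zy)=-\Bup(x,z)y$, and \eqref{eq:conic} then gives the formula. It implies
$\gamma_w\gamma_x\gamma_y=0$ for $w,x,y\in X$, so $\sfa_3$ vanishes on $X$ by \eqref{eq:det}.
\end{proof}

\subsection{Composition algebras in odd characteristic}
Here $U=\FF1\oplus E$ and $\ad E\leq7$. For $x,y\in E$ write $xy=-\frac12\Bup(x,y)1+x\times y$. The form $\Bup(x\times y,z)$ is alternating, and
\eqref{eq:cliff} gives
\begin{equation}\label{eq:cross}
2x\times(y\times z)+2y\times(x\times z)=\Bup(y,z)x+\Bup(x,z)y-2\Bup(x,y)z.
\end{equation}

\begin{lemma}\label{le:zero}
Let $X\neq0$ carry a nondegenerate symmetric form $\Bup$ for which the right hand side of \eqref{eq:cross} vanishes. Then $X\simeq\one$, or $p=3$ and
$X\simeq V_1\otimes W$ for a plane $W$. In particular, $U$ is on the list if $E\times E=0$.
\end{lemma}

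\begin{proof}
Skew-symmetrizing in $y,z$ gives $3\bigl(\Bup(x,z)y-\Bup(x,y)z\bigr)=0$, so $\sfa_2=0$ on $X$ if $p\neq3$. If $p=3$, the hypothesis is
\eqref{eq:plucker} for the skew-symmetric form induced on $W=V_1\otimes X$. For $X=E$ with zero cross product, this gives $U\simeq\FF\times\FF$ or
$U\simeq\cO(V_1,W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} for odd $p$]
By Propositions \ref{pr:peirce} and \ref{pr:double} we may assume that $U$ contains neither $\FF\times\FF$ nor an algebra $\iEnd(V)$ with $V\in\cV$ not
invertible. We may also assume $E\neq0$.

\smallskip\noindent\textbf{1.} \emph{$E$ has no nonzero invariants.} An invariant $x\neq0$ of $E$ must satisfy $\Qup(x)=0$, as otherwise it generates
$\FF\times\FF$. Then $Y=xU$ has the subobject $\FF x\subseteq\ker\tau$ and a trivial quotient given by $\tau$. The remaining composition factors have $\ad\leq2$, so
they are trivial or odd. By (V3) the even part of $Y$ is a sum of copies of $\one$. Hence $Y$ has an invariant $e$ with $\tau(e)=1$. As $\Qup(e)=0$, $e$
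is a proper idempotent, a contradiction.

\smallskip\noindent\textbf{2.} \emph{$E$ has no subobject $X=S^2V_a\neq0$.} Let $\times_0$ and $\Bup_0$ be the cross product and the form of
$\frsl(V_a)\simeq X$. The product $\times_0$ is an isomorphism $\bigwedge^2X\to X$. So $h\mapsto h\times h$ is a quadratic map from
$H=\Hom(X,E)$ to itself. We have $\dim H\leq2$. If $H\neq0$, this map takes some line into itself, because a binary cubic form has a zero. So we may take
$X\subseteq E$ closed under $\times$, with $\times=\lambda\times_0$ and $\Bup=\mu\Bup_0$ on $X$. Equation \eqref{eq:cross} and Lemma \ref{le:zero} give
$\mu=\lambda^2$. If $\lambda\neq0$, rescaling gives $\FF1\oplus X\simeq\iEnd(V_a)$. If $\lambda=0$, then $X^2=0$, which contradicts Lemma \ref{le:null}(2).

\smallskip\noindent\textbf{3.} \emph{The case where the odd part of $E$ is nonzero.} A simple odd subobject is isotropic, so it occurs twice as a composition
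factor. Thus the odd part has $\ad\geq4$, and the even part has $\ad\leq3$. By the previous steps the even part is zero. Hence $E\times E=0$, and
Lemma \ref{le:zero} applies.

\smallskip\noindent\textbf{4.} \emph{The case where $E$ is even.} A simple subobject $X$ of $E$ has $\ad X\geq4$, by the first two steps. It cannot be isotropic, so
$E=X\oplus X'$ with $\ad X'\leq3$, and again $X'=0$. By Proposition \ref{pr:ad}, $E$ is one of $V_a\otimes V_b$ ($a<b$), $S^4V_a$, $S^6V_a$.

In the first case, the space of trilinear forms on $E$ is $\Hom(\one\oplus S^2V_b,\ V_b\otimes V_a^{\otimes3})$. It is zero by (V2), since all composition
factors of the target have $j_b=1$. In the other two cases $p\geq5$, so $\bigwedge^3\sfT_j$ is tilting. The trivial Weyl character occurs in it with
multiplicity $0$ for $j=4$ and $1$ for $j=6$. As $F_a$ is full, we conclude that either $E\times E=0$, and Lemma \ref{le:zero} applies, or $E=S^6V_a$ and its
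cross product and form are multiples of those of $\cP_a$. In the last case the rescaling in step 2 gives $U\simeq\cP_a$.
\end{proof}

\subsection{Composition algebras in characteristic \texorpdfstring{$2$}{2}}
Now $1\in E$, and there is no cross product to work with. Instead we study how the unity sits in $U$. Note first that for $a\geq2$
\begin{equation}\label{eq:ext}
T(V_a)/(\Gamma^2V_a)=\one\oplus V_a\oplus\one,
\end{equation}
where $T(V_a)$ is the tensor algebra. Indeed, $\Gamma^2V_a=\ker\omega$, and in the quotient $xyz=xyz+yzx+zxy=0$ by \eqref{eq:plucker}. In particular,
any alternating trilinear morphism on $V_a$ is zero.

\begin{lemma}\label{le:noclifford}
Let $f$ be a morphism from $V_a$, $a\geq2$, to a nonzero unital associative algebra, with $f(x)^2=q(x)1$ for a quadratic form $q$. Then $q=0$.
\end{lemma}

\begin{proof}
For $a\geq3$, $\Gamma^2V_a\simeq Z_{a-1}$ has no trivial quotient. For $a=2$, $V_2^{(1)}=0$, so it suffices to prove that the polar form $b$ of $q$ is zero. It is
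a multiple of $\omega$. The sum of the three cyclic permutations of $\sfT_1^{\otimes3}$ is the projection onto $\sfT_3$, which $F_2$ kills. So, omitting $f$, we have
$xyz+yzx+zxy=0$. Reordering by means of $xy+yx=b(x,y)$ and using \eqref{eq:plucker}, this becomes $xyz=b(x,z)y$. Therefore
\[
b(x,z)yw=xyzw=b(y,w)xz.
\]
Interchange $y$ and $w$ and add, to get $b(x,z)b(y,w)=0$.
\end{proof}

\begin{proposition}\label{pr:Z}
If $1$ lies in a subobject $Z\simeq Z_a$ of $U$, then $Z$ generates a subalgebra isomorphic to $\iEnd(V_{a+1})$.
\end{proposition}

\begin{proof}
Write $V=V_{a+1}$, and identify $Z$ with $\frsl(V)$ so that the unities correspond. As $Z$ has no trivial quotient, $Z\subseteq E$, and $L_z^2=\Qup(z)$ for $z\in Z$.
The morphism
\[
f\colon Z\to\iEnd(U)\otimes\iEnd(V),\qquad z\mapsto L_z\otimes1+1\otimes z,
\]
kills $1$ and satisfies $f(z)^2=\Qup(z)+\det z$. By Lemma \ref{le:ext}(3), $\Qup+\det$ descends to a quadratic form on $Z/\FF1=V_a$. So $\Qup=\det$ on $Z$ by
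Lemma \ref{le:noclifford}.

Consider the associative algebra generated by $Z$, subject to $z^2=\det z$ and to $1\in Z$ being its unity. By Lemma \ref{le:ext}(3), its associated graded
algebra is a quotient of \eqref{eq:ext}, so it has length at most $3$. It maps onto $\iEnd(V)$, and hence it is $\iEnd(V)$. Thus $z\mapsto L_z$ extends to an
action of $\iEnd(V)$ on $U$. The morphism $\rho\colon\iEnd(V)\to U$, $g\mapsto g\cdot1$, is nonzero on the socle, hence injective. Its image is $Z+Z^2$, and
$\tau\circ\rho=\tr$, since $\tau(zz')=\Bup(z,z')$.

It remains to see that $\rho$ is multiplicative, that is, that the associator $(z,z',u)$ vanishes for $z,z'\in Z$ and $u\in Z+Z^2$. By \eqref{eq:ext} and
Lemma \ref{le:ext}(3), an alternating trilinear expression on $Z$ that vanishes when an argument is $1$ is zero. This applies first to $(x,y,z)$. It applies next to
$(wx,y,z)$, for $w\in Z$, because $(x,wx,z)=x(x,w,z)$ in any alternative ring.
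\end{proof}

The normalization in the next proof is taken from \cite[Lemma 5.8]{ER}.

\begin{proposition}\label{pr:P}
If $1$ lies in a subobject isomorphic to $P$, then $U$ contains $\FF\times\FF$ or $\iEnd(V_2)$.
\end{proposition}

\begin{proof}
An invariant with $\tau\neq0$ generates $\FF\times\FF$, so assume that there is none. The largest subobject of $U$ with trivial composition factors is a subalgebra in
$\Ver_4^+$. In this proof we use its ordinary elements, on which $t$ acts as a derivation.

Take $v$ with $t(v)=1$. Then $w=v^2$ is an invariant, and $\Bup(v,v)=\Qup(t(v)\otimes t(v))=1$. Hence $\tau(v)^2=\tau(w)+\Bup(v,v)=1$. By \eqref{eq:conic},
$vw+wv=w+\Bup(v,w)1$, so $(v+w)^2\in\FF1$. After adding to $v$ first $w$ and then a scalar, we get
\[
t(v)=1,\qquad\tau(v)=1,\qquad v^2=0.
\]
These equations determine the subalgebra $\FF1+\FF v$ and its norm. The same argument applies to $\iEnd(V_2)$, so the two are isomorphic.
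\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} for $p=2$]
By Propositions \ref{pr:peirce} and \ref{pr:double}, it suffices to show that $U$ contains $\FF\times\FF$ or some $\iEnd(V_a)$, $a\ge2$. Assume that it does not. Then $\tau$
vanishes on all invariants. Moreover, Lemma \ref{le:ext}(1) and Propositions \ref{pr:Z} and \ref{pr:P} show that
\begin{equation}\label{eq:lift}
\text{every simple subobject of $U/\FF1$ lifts to a simple subobject of $U$.}
\end{equation}

\smallskip\noindent\textbf{1.} \emph{The only invariants are the scalars.} Otherwise there is an invariant $x\neq0$ with $\Qup(x)=0$. Let $Y=xU$ as in
Lemma \ref{le:null}(1). If all the composition factors of $Y$ are trivial, then $Y$ is not semisimple, since $\tau(Y)\neq0$, and $\ad Y\leq4$ forces $Y\simeq P$. Then
$U\simeq P\oplus P$, and $1$ lies in a copy of $P$, contrary to \eqref{eq:lift}.

So the composition factors of $Y$ are $\one,V_a,\one$ for some $a$, and $Z=Y\cap E$ is an extension of $V_a$ by $\FF x$. If it were split, then $V_a$ would be a direct
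summand of the self-dual object $Y$. A complement could be neither $\one\oplus\one$, as $\tau(Y)\neq0$, nor $P$, as $\ad Y\leq4$. Hence $Z\simeq Z_a$.

We have $L_x^{-1}(Z)=x^\perp$, and $x^\perp=Y+K$ with $K=x^\perp\cap E$, because $\tau(Y)\neq0$. So $L_x$ gives an exact sequence
\[
0\to Z\to K\xrightarrow{L_x}Z\to0,
\]
in which $1\in K$ goes to $x$. Then $K/\FF1$ is an extension of $V_a$ by $Z_a$, and it splits by Lemma \ref{le:ext}(2). The preimage in $K$ of a complement $V_a$ is mapped
isomorphically onto $Z$ by $L_x$. So it is not split, which contradicts \eqref{eq:lift}.

\smallskip\noindent\textbf{2.} \emph{Write the socle of $U$ as $\FF1\oplus M$, with $M\subseteq E$. Then $\Bup$ is degenerate on $M$.} Otherwise $U=M\oplus M^\perp$, and
$M^\perp$ has socle $\FF1$. By \eqref{eq:lift}, $M^\perp=\FF1$. This is impossible, as $\Bup(1,1)=0$.

\smallskip\noindent\textbf{3.} \emph{A simple subobject $X$ of the radical of $M$ is isomorphic to some $V_a$, and $X^\perp/X\simeq X\otimes X$.} The subobject
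$\FF1\oplus X$ is totally isotropic for $\Bup$, so $\ad X\leq3$ and $X\simeq V_a$. Lemma \ref{le:noclifford}, applied to $x\mapsto L_x$, gives $\Qup|_X=0$, so $L_x^2=0$. By
\eqref{eq:ext} and step 1, $X^2\subseteq\FF1$, and any product of three operators $L_x$ is zero. If $X^2=\FF1$, then $X(X(X(X1)))=\FF1$, a contradiction. So $X^2=0$ and
$X\subseteq XU\subseteq X^\perp$.

Define the epimorphism $\pi\colon U\to X$ by $\Bup(x,u)=\omega(x,\pi u)$. Lemma \ref{le:null}(2) and \eqref{eq:plucker} give
\[
\Bup(xu,x'u')=\Bup\bigl(u,x(x'u')\bigr)=\omega(x,x')\,\omega(\pi u,\pi u').
\]
So the quotient of $XU$ by its radical, which contains $X$, is $X\otimes X$. Now $\ad(X\otimes X)\geq4$, by its composition factors if $a\geq3$ and by
Proposition \ref{pr:ad} if $a=2$. The subquotients $X$, $X\otimes X$ and $U/X^\perp\simeq X$ already account for $\ad U=8$. Hence $XU=X^\perp$, with radical $X$.

\smallskip\noindent\textbf{4.} Let $K=X^\perp\cap E$. As $1\notin X$, $\tau$ is nonzero on $X^\perp$, so $K/X\simeq\frsl(V_a)$. If $a\geq3$, then $K/\FF1$ is an extension of
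$V_{a-1}$ by $V_a$, which splits by Lemma \ref{le:ext}(2). The preimage in $K$ of $V_{a-1}$ is isomorphic to $K/X\simeq Z_{a-1}$, contrary to \eqref{eq:lift}.

If $a=2$, then $E/\FF1$ is an extension of $V_2$ by $V_2$, so it is semisimple by Lemma \ref{le:ext}(2). By \eqref{eq:lift}, $E=\FF1\oplus M$. But the radical of $E$ is
$\FF1$, so $M$ is nondegenerate. This contradicts step 2 and finishes the proof.
\end{proof}

\begin{corollary}
The number of isomorphism classes of unital composition algebras in $\Ver_{p^n}$ is
\[
\begin{array}{c|c|c|c|c}
p=2\ (n\geq2)&p=3&p=5&p=7&p\geq11\\ \hline
n^2+2n-1&(n+1)(n+2)&n^2+3n+4&(n+1)(n+3)&(n+2)^2
\end{array}
\]
\end{corollary}

\begin{remark}
For $\Ver_3=\sVec$ we recover the six algebras in \cite{EO}, with $B(1,2)=\cO(V_1,\FF^2)$ and $B(4,2)=\cO(\FF^2,V_1)$. In $\Ver_4^+$, the algebras outside $\vect$
are $\iEnd(V_2)$ and $\cO(V_2,V_2)$. They are the algebras $U(0)$ and $U(0,1)$ of \cite{ER}.
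\end{remark}

\section{Arbitrary fields and other categories}\label{se:further}

\subsection{Forms}
Tilting modules and the morphisms between them are defined over the prime field. Hence so are the categories $\Ver_{p^n}$, their simple objects, and the algebras in
Theorem \ref{th:main}. Let now $\FF$ be any field of characteristic $p$. A unital composition algebra over $\FF$ is a form of one of these algebras, and has the same underlying
object by the Noether-Deuring Theorem. The forms of the algebras in $\vect$ are the classical ones. The forms of $\iEnd(V_2)$ and $\cO(V_2,V_2)$ for $p=2$ are given in
\cite[Theorem 5.13]{ER}. The next result covers all the others.

\begin{theorem}\label{th:forms}
For the remaining algebras in Theorem \ref{th:main}, the isomorphism classes of forms over $\FF$ are as follows:
\begin{itemize}
\item There is only one for $\iEnd(V_a)$, $\cP_a$, $\cO(\FF^2,V_a)$ and $\cO(V_a,\FF^2)$.
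\item For $\cO(V_a,V_b)$, with $a\neq b$ or $p=2$, they are obtained by rescaling the form on $V_b$, and correspond to $\FF^\times/(\FF^\times)^2$.
\item For $\cO(V_a,V_a)$, with $p$ odd, they correspond to $H^1_{\mathrm{fppf}}(\FF,\boldsymbol\mu_3\rtimes\ZZ_2)$.
\item For $\cZ_a$ they correspond to $\FF^\times/(\FF^\times)^3$.
\end{itemize}
\end{theorem}

\begin{proof}
The rescaling in step 2 of the proof for odd $p$, and the proof of Proposition \ref{pr:Z}, work over $\FF$. This settles $\iEnd(V_a)$ and $\cP_a$.

Let $U$ be a form of $\cO(V,W)$ with $V\neq W$. The two summands of $\cO(V,W)$ have no common composition factor, so they descend: $U=A\oplus M$, with $M\simeq W\otimes V^*$. Over the
algebraic closure, the image of $A$ in $\iEnd(M)$ is conjugate to $1\otimes\iEnd(V^*)$ by an automorphism of $M$. Any such automorphism is a scalar or acts on a tensor factor $\FF^2$, so it
normalizes this subalgebra. Hence $A\simeq\iEnd(V)$ over $\FF$. If $p=2$ and $V=W=V_a$, $a\geq3$, then $1$ lies in a unique copy of $Z_{a-1}$, which generates a subalgebra
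$A\simeq\iEnd(V)$. In both cases $A$ is preserved by isomorphisms, and the proof of Proposition \ref{pr:double} shows that $U$ is $\cO(V,W)$ with $\omega_W$ multiplied by some
$\nu\in\FF^\times$. Automorphisms of $\iEnd(V)$ are inner, so isomorphisms come from automorphisms of $V$ and $W$. These multiply $\nu$ by their determinants. This proves the first two items.

For odd $p$, an automorphism of $\cO(V_a,V_a)$, over any commutative $\FF$-algebra, preserves the subalgebra of invariants, which is spanned by two idempotents. If it fixes them, it acts on the
Peirce spaces by scalars $s$ and $s^{-1}$, and the only condition is $s^3=1$. The involution $(g,u)\mapsto(g,-u)$ interchanges the idempotents. So the automorphism group scheme is
$\boldsymbol\mu_3\rtimes\ZZ_2$, and descent applies.

In a form $U$ of $\cZ_a$, the algebra of invariants is three-dimensional, and its quotient by the radical of $\Bup$ is a form of $\FF\times\FF$. This form is split, since
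$W=\frsl(V_a)$ is not isomorphic to $W^*$. Lifting idempotents, the proof of Proposition \ref{pr:peirce} shows that $U$ is $\cZ_a$ with $(\varphi,\psi)$ replaced by
$(\lambda\varphi,\lambda^{-1}\psi)$, and that only the class of $\lambda$ modulo cubes matters. Conversely, any embedding $W\to U$ has the form $\iota=s\,\id_W+j$, with $s\in\FF^\times$ and
$j\colon W\to W^*$ vanishing on the socle $\FF x$ of $W$. Then $\Bup(\iota(y)\iota(z),\iota(x))=s^3\lambda\varphi(y,z,x)$, and $\varphi(\cdot,\cdot,x)\neq0$. So the class of $\lambda$ depends only on $U$.
\end{proof}

\subsection{Other symmetric tensor categories}

\begin{corollary}
Let $U$ be a unital composition algebra in a symmetric tensor category $\cC$ over an algebraically closed field of characteristic $p>0$.
\begin{enumerate}
\item The length of $U^{\otimes n}$ is at most $8^n$. In particular, the tensor subcategory $\langle U\rangle$ generated by $U$ has moderate growth.
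\item If $\cC$ is finite or Frobenius exact, there is a symmetric tensor functor $\langle U\rangle\to\Ver_{p^\infty}$ taking $U$ to one of the algebras in Theorem \ref{th:main}.
\item If $\cC$ is finite, the Frobenius-Perron dimension of $U$ is one of
\[
1,\qquad2,\qquad d^2,\qquad d(d+d'),\qquad1+\frac{\sin(7\pi/p^a)}{\sin(\pi/p^a)}\quad(p\geq7),
\]
where $d,d'$ are nonzero numbers of the form $2$ or $2\cos(\pi/p^a)$, $a\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The length of an object is at most its alternating dimension, and $\ad(X\otimes Y)\leq\ad X\ad Y$ \cite[\S4]{CEO}. So (1) follows from Theorem \ref{th:bound}. A finite symmetric tensor category
fibers over some $\Ver_{p^n}$ \cite{CF,OAI}, and a Frobenius exact one of moderate growth fibers over $\Ver_p$ \cite{CEO}. This gives (2). Tensor functors preserve Frobenius-Perron
dimensions, and that of $V_a$ is $2\cos(\pi/p^a)$. This gives (3).
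\end{proof}

\begin{remark}
We have not proved (2) for an arbitrary $\cC$. By (1) and Theorem \ref{th:main}, it would follow from \cite[Conjecture 1.4]{BEO}, applied to $\langle U\rangle$.
\end{remark}

\end{document}
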